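\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ms}{{\mathbb M}^{N\times N}_{\rm sym}}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\KK}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\let\O=\Omega

\begin{document}

\title[Perfect plasticity from brittle damage]{Perfect plasticity from brittle damage: convergence of irreversible evolutions in prestressed bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonhomme asked whether quasi-static perfect plasticity can be obtained as a limit of quasi-static brittle damage evolutions. She showed, in dimension one, that the scaling which succeeds in statics fails upon unloading. We prove that the answer is positive for prestressed bodies, in every dimension and for every convex yield criterion. Given an elastoplastic material, we construct brittle materials with a time-independent prestress whose Francfort--Garroni evolutions converge to the plastic evolution under all loading histories. Damage remains irreversible and acts only by lowering the stiffness. For criteria expressed through tractions on planes, such as Tresca's and the one found in statics by Babadjian, Iurlano and Rindler, the brittle material is homogeneous and the stress increments converge strongly. Conversely, damage models with bounded stiffness, bounded initial elastic energy and no body force cannot reproduce repeated plastic cycles.
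\end{abstract}

\maketitle

\section{Introduction}

\subsection{Limits of irreversible evolutions}
Damage and plasticity are told apart by unloading. A damaged body has become softer for good. A plastic body keeps its stiffness and retains a permanent strain, which later loads can erase and recreate any number of times. Static minimization does not see this difference, and energies of plastic type have been obtained as $\Gamma$-limits of damage energies in \cite{Iu,BIR,Bo2}.

Evolutions are more delicate. The $\Gamma$-convergence of the energies has to be supplemented by a compatibility condition with the dissipation \cite{MRS}, and damage evolution does not in general commute with homogenization \cite{BCGS}. In the approximation results by damage evolutions that we know of, such as \cite{Gi} for fracture and \cite{BDRT} for delamination, the limit again describes a one-way degradation. Rate-independent plasticity has been derived from chains of bistable springs \cite{MT}, but there the microscopic transitions can be undone. We show here that it can also be derived from a mechanism which is never undone.

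\subsection{Motivation and results}
Let $\O\subset\R^N$ be a bounded connected Lipschitz open set. In the model of Francfort and Marigo \cite{FM}, each point is either sound, with Hooke tensor $A_1$, or damaged, with Hooke tensor $\e A_0$, and damage costs $\kappa_\e$ per unit volume. For $\kappa_\e=\kappa/\e$, isotropic phases and $N=2,3$, Babadjian, Iurlano and Rindler \cite{BIR} proved that the energies $\Gamma$-converge to that of Hencky plasticity with elasticity domain
\begin{equation}\label{eq:BIR}
\big\{\tau\in\Ms:\ \tau:q\le\sqrt{2\kappa A_0q:q}\ \text{ for all }q=a\odot n,\ a,n\in\R^N\big\}.
\end{equation}
They left open the behaviour of the corresponding evolutions, constructed by Francfort and Garroni \cite{FG}. Bonhomme \cite{Bo} asked whether a plastic evolution can be a limit of brittle damage evolutions. For $N=1$ and $\kappa_\e=\kappa/\e$, she found that the limit is a damage model, which agrees with plasticity only if there is no unloading after the threshold has been passed.

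We first recall the target model \cite{Su,DMDSM}. Let $K\subsetneq\Ms$ be closed and convex with $0$ in its interior, and set
$$X=\{\tau\in L^2(\O;\Ms):\ \dive\tau=0\text{ in }\O\},\qquad \KK=\{\tau\in X:\ \tau\in K\text{ a.e.}\}.$$
A \emph{loading} is a boundary displacement $w\in AC([0,T];H^1(\O;\R^N))$ with $w(0)=0$. The \emph{plastic stress} is the unique $\sigma\in AC([0,T];X)$ with values in $\KK$ and $\sigma(0)=0$ such that
\begin{equation}\label{eq:sweep}
\int_\O\big(e(\dot w)-A_1^{-1}\dot\sigma\big):(\tau-\sigma)\,dx\le0\quad\text{for all }\tau\in\KK,\text{ at a.e. time}
\end{equation}
(see \cite{Mo}). Given $u(t)\in BD(\O)$ and $p(t)\in\mathcal M(\overline\O;\Ms)$, the triple $(u,A_1^{-1}\sigma,p)$ is a \emph{quasi-static evolution of perfect plasticity} if, for all $t$,
\begin{gather}
Eu(t)=A_1^{-1}\sigma(t)+p(t)\ \text{ in }\O,\qquad p(t)=(w(t)-u(t))\odot\nu\,\mathcal H^{N-1}\ \text{ on }\partial\O,\label{eq:kin}\\
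\frac12\int_\O A_1^{-1}\sigma(t):\sigma(t)\,dx+{\rm Diss}_K(p;0,t)=\int_0^t\!\!\int_\O\sigma:e(\dot w)\,dx\,dr.\label{eq:EB}
\end{gather}

A linearly elastic body with a stress-free reference state carries no stress when $w(t)=0$, however damaged it is. Some prestress is therefore needed. We fix a Hooke tensor $A_0$ and any toughness such that
\begin{equation}\label{eq:scaling}
\e\kappa_\e\to\infty,\qquad \e^3\kappa_\e\to0,
\end{equation}
for instance $\kappa_\e=\kappa/\e^2$. Without prestress, this is the regime in which \cite{BIR} obtains pure elasticity. A \emph{prestressed brittle material} is given by a sound tensor field $A_1^\e\ge\e A_0$ and two time-independent fields $e^0_\e,s_\e\in L^\infty(\O;\Ms)$. If $\chi$ is the characteristic function of the damaged set, its energy is
\begin{equation}\label{eq:energy}
\int_\O\Big(\frac12\big(\chi\e A_0+(1-\chi)A_1^\e\big)(e(u)+e^0_\e):(e(u)+e^0_\e)-s_\e:e(u)+\kappa_\e\chi\Big)dx.
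\end{equation}
We only use the following two types of prestress.
\begin{itemize}
\item[(I)] \emph{Residual stress:} $s_\e\in C_c^\infty(\O;\Ms)$ and $\dive s_\e=0$. The term $s_\e:e(u)$ then integrates to zero. The body has a misfit strain $-e^0_\e$ and no force acts on it.
\item[(II)] \emph{Dead load:} $e^0_\e=e(u^0_\e)$ with $u^0_\e\in C_c^\infty(\O;\R^N)$. In the unknown $u+u^0_\e$, this is the model of \cite{FG} with the time-independent body force $-\dive s_\e$ and no misfit.
\end{itemize}
Its evolutions in the sense of Francfort and Garroni consist of a displacement $u_\e(t)$, a non-decreasing damaged fraction $\theta_\e(t)$ and a non-increasing stiffness $A_\e(t)$ (see Proposition \ref{prop:FG}). We write
$$\sigma_\e(t)=A_\e(t)\big(e(u_\e(t))+e^0_\e\big)-s_\e$$
for the stress in excess of the prestress.

\begin{thm}\label{thm:main}
Let $A_1$ be any Hooke tensor and let $K\subsetneq\Ms$ be any closed convex set with $0$ in its interior. There is a family of prestressed brittle materials of type {\rm(II)}, and if $N\ge2$ also one of type {\rm(I)}, such that the following holds for every $T>0$, every loading $w\in AC([0,T];H^2(\O;\R^N))$ and every choice of Francfort--Garroni evolutions.
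\begin{itemize}
\item[i.] As $\e\to0$, $\sigma_\e(t)$ converges to the plastic stress $\sigma(t)$ in the dual of $H^1(\O;\Ms)$, uniformly on $[0,T]$.
\item[ii.] Assume that the deviatoric parts of the elements of $K$ are bounded, or that $\O$ is star-shaped with respect to a ball. Then every sequence $\e\to0$ has a subsequence along which $u_\e(t)\to u(t)$ in $L^1(\O;\R^N)$ for all $t$, where $(u,A_1^{-1}\sigma,p)$ is a quasi-static evolution of perfect plasticity.
\end{itemize}
Moreover, $s_\e\to0$ in the sense of distributions for type {\rm(I)}, and $u^0_\e\to0$ uniformly for type {\rm(II)}.
\end{thm}

The materials do not depend on the loading. Both assertions apply to the classical Prandtl--Reuss model with the von Mises criterion.

In general $A_1^\e$ is a composite, but for a large class of criteria this is unnecessary. We say that $K$ is \emph{of Mohr type} if $K=\{\tau:\ q:\tau\le1\text{ for all }q\in\mathcal Q\}$ for a bounded set $\mathcal Q$ of matrices of the form $a\odot n$. This class contains \eqref{eq:BIR} and the criteria of Tresca, Mohr--Coulomb, Rankine and Schmid.

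\begin{thm}\label{thm:mohr}
If $K$ is of Mohr type, Theorem \ref{thm:main} holds with the homogeneous sound phase $A_1^\e\equiv A_1$ and for all loadings $w\in AC([0,T];H^1(\O;\R^N))$. In addition,
$$\sup_{t\in[0,T]}\|\sigma_\e(t)-\sigma(t)\|_{L^2(\O)}\to0,$$
and the convergence in {\rm ii} is weak-* in $BD(\O)$.
\end{thm}

Thus the plastic evolution suggested by \cite{BIR} and sought in \cite{Bo} is a limit of brittle damage evolutions with the same two phases. The prestress we use is large. The last result shows that this cannot be avoided, whatever the scaling, the microstructure or the damage criterion.

\begin{thm}\label{thm:nogo}
Assume that $K$ has two parallel supporting hyperplanes, as is the case for bounded sets and for the criteria of von Mises and Tresca. Consider a family of bodies in equilibrium without body force, with stress $S_\e(t)=A_\e(t)(e(u_\e(t))+e^0_\e)$. Suppose that each $A_\e(t)$ is elliptic and non-increasing in $t$, that these tensors are bounded uniformly in $\e$, and that the initial states do not depend on the loading. If
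$$\int_\O(S_\e(t)-S_\e(0))\,dx\to\int_\O\sigma(t)\,dx$$
for all $t$ and all loadings which are linear in $x$, then the initial elastic energy tends to $+\infty$.
\end{thm}

The mechanism can be read off the one-dimensional law of \cite{Bo}. Damage adds a compliance $\mu$ where the stress reaches a threshold, here $R=\sqrt{2\e\kappa_\e}\gg1$. In a layer prestressed to $R-1$, this happens when the applied stress $\sigma$ reaches $1$. The additional strain is $\mu(R-1+\sigma)$, and for $\mu=\lambda/R$ it equals $\lambda+O(1/R)$. The layer has thus acquired a permanent strain $\lambda$ while its stiffness has hardly changed. It can slip in one direction only, but layers with the opposite prestress reverse the total strain. In the limit, the irreversibility of damage becomes the monotonicity of the cumulated plastic dissipation.

In higher dimension, three more things have to be done. Such a prestress must be made self-equilibrated, or compatible. The layers must be arranged so that their interaction creates none of the hardening typical of heterogeneous plasticity \cite{FGi}. Finally, layers only slip along matrices $a\odot n$, and the other flow directions have to be manufactured.

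The interaction of microcracking with initial stresses is a familiar source of residual strain in micromechanics (see for instance \cite{LCCK}). We know of no earlier convergence theorem from irreversible damage to plasticity. Among our tools, the derivation of a stress threshold from thin layers is in the spirit of \cite{GL}, the equilibration of the prestress is an elementary analogue of Alberti's Lusin-type theorem \cite{Al}, and the layering of nearly degenerate materials is an idea of Milton and Cherkaev \cite{MC}. The passage to the limit adapts the weak formulation of monotone evolutions and its stability under Mosco convergence \cite{Br,At}.

\subsection{Organization of the paper}
Section \ref{sec:notation} collects notation and two elementary lemmas. Section \ref{sec:FG} presents the damage evolutions and proves Theorem \ref{thm:nogo}. In Section \ref{sec:threshold} we show that damage near the threshold is approximately a heterogeneous single-slip plasticity. Section \ref{sec:limit} gives static conditions under which such approximate evolutions converge. In Section \ref{sec:micro} we build microstructures satisfying them, which proves Theorems \ref{thm:main} and \ref{thm:mohr}. Section \ref{sec:ccl} discusses the scope of the results.

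\section{Notation and preliminaries}\label{sec:notation}

\noindent\textbf{Matrices.} We write $a\odot n=(a\otimes n+n\otimes a)/2$. The orthogonal complement of $\R^N\odot n$ in $\Ms$ is $\{\tau:\ \tau n=0\}$. A Hooke tensor is a symmetric positive definite linear map on $\Ms$, and tensors are ordered as quadratic forms. If $D\ge0$, then
\begin{equation}\label{eq:CS}
|D\xi|\le|D|^{1/2}(D\xi:\xi)^{1/2}.
\end{equation}

\medskip
\noindent\textbf{Convex analysis and measures.} Let $I_K^*$ be the support function of $K$. The polar set $K^\circ=\{I_K^*\le1\}$ is compact. For $p\in\mathcal M(\overline\O;\Ms)$ we set $H(p)=\int_{\overline\O}I_K^*(dp/d|p|)\,d|p|$. This functional is weakly-* lower semicontinuous \cite[Theorem 2.38]{AFP}. The dissipation ${\rm Diss}_K(p;0,t)$ is the supremum of $\sum_iH(p(t_i)-p(t_{i-1}))$ over the subdivisions of $[0,t]$.

\medskip
\noindent\textbf{Homogenization.} On tensor fields with given ellipticity bounds, $H$-convergence is compact, metrizable, local and order preserving \cite{A}. For a field $A'\ge\e A_0$, we denote by $\G(A')$ the closure of the pairs $(\chi,\chi\e A_0+(1-\chi)A')$, $\chi\in L^\infty(\O;\{0,1\})$, for the weak-* convergence of the first component and the $H$-convergence of the second. The harmonic mean bound gives
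\begin{equation}\label{eq:reuss}
(A')^{-1}\le A^{-1}\le(1-\theta)(A')^{-1}+\theta(\e A_0)^{-1}\quad\text{for all }(\theta,A)\in\G(A').
\end{equation}

\medskip
\noindent\textbf{Functional spaces.} We denote by $\|\cdot\|_r$ the norm of $L^r(\O)$ and by $(\cdot,\cdot)$ the scalar product of $L^2$. By Korn's inequality, $X^\perp=e(H^1_0(\O;\R^N))$. For $BD$ we refer to \cite{T}. We use the Poincar\'e--Korn inequality, the embedding into $L^{N/(N-1)}$ and the compact embedding into $L^1$.

\begin{lem}\label{lem:dense}
Bounded fields are dense in $X$.
\end{lem}
\begin{proof}
Consider the fields $e(v)\in L^1(\R^N;\Ms)$ with $v\in L^1(\R^N;\R^N)$ vanishing outside $\O$. They form a closed subspace of $L^1(\O;\Ms)$, whose annihilator is contained in $X\cap L^\infty$. If $\xi\in X$ is orthogonal to $X\cap L^\infty$, the Hahn--Banach theorem gives $\xi=e(v)$ for such a $v$. By Korn's inequality $v\in H^1_0(\O;\R^N)$. Hence $\xi\in X\cap X^\perp=\{0\}$.
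\end{proof}

\noindent\textbf{Layers.} For a unit vector $n$, $f\in(0,1)$ and $\ell>0$, let $\chi_\ell$ be the characteristic function of $\{x:\ x\cdot n/\ell\in(0,f)+\mathbb Z\}$. Then $\chi_\ell\rightharpoonup f$ weakly-* as $\ell\to0$, and $(\chi_\ell-f)n=\nabla\psi_\ell$ for a function with $|\psi_\ell|\le\ell$.

\begin{lem}\label{lem:layers}
Let $\xi\in L^2(\O;\Ms)$ and let $\ell\to0$. If $\xi\in\R^N\odot n$ a.e., then $\dist_{L^2}((\chi_\ell-f)\xi,X^\perp)\to0$. If $\xi n=0$ a.e., then $\dist_{L^2}((\chi_\ell-f)\xi,X)\to0$.
\end{lem}
\begin{proof}
By density we may take $\xi\in C_c^\infty$. If $\xi=b\odot n$, then $(\chi_\ell-f)\xi=e(\psi_\ell b)-\psi_\ell\,e(b)$. If $\xi n=0$, then $\dive((\chi_\ell-f)\xi)=(\chi_\ell-f)\dive\xi$ tends to $0$ in $H^{-1}$, and this norm controls the distance to $X$.
\end{proof}

\section{The Francfort--Garroni model with a prestress}\label{sec:FG}

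In this section and the next one, we drop the index $\e$ and write $A_s$ for the sound tensor field. Set
$$\W(u,A)=\int_\O\Big(\frac12A(e(u)+e^0):(e(u)+e^0)-s:e(u)\Big)dx.$$

\begin{prop}\label{prop:FG}
For every loading $w$, there exist $u(t)\in w(t)+H^1_0(\O;\R^N)$ and $(\theta(t),A(t))\in\G(A_s)$, $t\in[0,T]$, with the following properties.

\smallskip\noindent\textbf{Initial Minimality:} $(u(0),\theta(0),A(0))$ minimizes $\W(u,A)+\kappa\int_\O\theta\,dx$ over $H^1_0\times\G(A_s)$.

\smallskip\noindent\textbf{Monotonicity:} $\theta$ is non-decreasing and $A$ is non-increasing in time.

\smallskip\noindent\textbf{One-sided Minimality:} for all $t$, $v\in w(t)+H^1_0$ and $(\vartheta,A')\in\G(A(t))$,
\begin{equation}\label{eq:min}
\W(u(t),A(t))\le\W(v,A')+\kappa\int_\O\vartheta(1-\theta(t))\,dx.
\end{equation}

\noindent\textbf{Energy Balance:} with $S=A(e(u)+e^0)$ and $\sigma=S-s$,
$$\E(t):=\W(u(t),A(t))+\kappa\int_\O\theta(t)\,dx=\E(0)+\int_0^t(\sigma,e(\dot w))\,dr.$$
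\end{prop}

We call any such triple a \emph{Francfort--Garroni evolution}. For type (II) and constant $A_s$, the proposition is \cite[Theorem 2 and Remark 5]{FG}. The Appendix checks that their argument covers the general case. Taking $\vartheta=0$ in \eqref{eq:min} shows that $\sigma(t)\in X$. The monotone map $t\mapsto A(t)$ is continuous in $L^1$ outside a countable set, so $t\mapsto\sigma(t)$ is bounded in $L^2$ and continuous outside that set.

\begin{lem}\label{lem:thr}
Let $R=\sqrt{2\e\kappa}$. For every $t$ and every matrix $q=a\odot n$,
$$\big(S(t)-\e A_0A(t)^{-1}S(t)\big):q\le R\sqrt{A_0q:q}\quad\text{a.e. in }\O.$$
\end{lem}
\begin{proof}
We may assume $q\ne0$ and $|n|=1$. Write $e=e(u(t))+e^0$ and $A[\xi]=A\xi:\xi$. Let $E\subset\O$ be measurable and $b\in C_c^\infty(\O;\R^N)$. Test \eqref{eq:min} with $v=u(t)+\psi_\ell b$ and the additional damage $\chi_\ell\one_E$. Let $\ell\to0$, and then let $b\odot n$ tend in $L^2$ to $z\one_E$, where $z\in\R^N\odot n$. We obtain
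$$\int_E\frac12A[e]\,dx\le\int_E\Big(\frac{1-f}2A[e-fz]+\frac{f\e}2A_0[e+(1-f)z]+\kappa f\Big)dx.$$
Differentiate at $f=0$, and use $\e A_0\le A$ and the arbitrariness of $E$. This gives $(S-\e A_0e):z\le\frac\e2A_0[z]+\kappa$ a.e. It remains to choose $z=Rq/(\e\sqrt{A_0[q]})$.
\end{proof}

Monotonicity alone limits the residual stresses that damage can produce.

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Let $0=t_0<\dots<t_m$ be times at which $w$ vanishes, and let $\zeta\in\Ms$. For $g\in\R$, the minimum of $\frac12\int_\O A_\e(t_i)[e(u)+e_\e^0]\,dx$ over $u\in g\zeta x+H^1_0$ is a polynomial $\frac12a_ig^2+b_ig+c_i$. Here $a_i,c_i\ge0$, $b_i=(S_\e(t_i),\zeta)$, and $c_0$ is the initial elastic energy. These polynomials decrease with $i$. Hence $a_i$ and $c_i$ decrease, and
$$(b_i-b_{i-1})^2\le2(a_{i-1}-a_i)(c_{i-1}-c_i).$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cycles}
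\sum_{i=1}^m\big|(S_\e(t_i)-S_\e(t_{i-1}),\zeta)\big|\le\sqrt{2a_0c_0}\le C|\zeta|\sqrt{c_0}.
\end{equation}

By assumption, there are $\zeta\ne0$ and $\tau^\pm\in K$ such that $\pm\zeta$ is an outer normal to $K$ at $\tau^\pm$. Scale $\zeta$ so that $-A_1\zeta\in K$. Consider the following spatially homogeneous cycle. Move $\sigma$ from $0$ to $\tau^+$, let $p$ go from $0$ to $\zeta$, move $\sigma$ to $-A_1\zeta$ and then to $\tau^-$, let $p$ return to $0$, and move $\sigma$ back to $0$. All paths are segments. With $w=(A_1^{-1}\sigma+p)x$, this solves \eqref{eq:sweep}, and $w$ vanishes at the states $(\sigma,p)=(0,0)$ and $(-A_1\zeta,\zeta)$. Repeating the cycle, \eqref{eq:cycles} yields $\liminf_\e c_0\ge m^2/C$ for every $m$.
\end{proof}

\section{Damage near the threshold}\label{sec:threshold}

A \emph{pattern} is a pair $(A_s,q)$ of measurable fields on $\O$ with finitely many values, where $A_s(x)$ is a Hooke tensor and $q(x)$ is a matrix of the form $a\odot n$, possibly zero. It describes a plastic body with the local yield condition $q(x):\sigma\le1$. We say that $(u,\sigma,\lambda)\in H^1(\O;\R^N)\times X\times L^1(\O;\R^+)$ is \emph{$\delta$-admissible} if
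\begin{equation}\label{eq:adm}
\|e(u)-A_s^{-1}\sigma-\lambda q\|_1\le\delta,\qquad\|(q:\sigma-1)^+\|_1\le\delta.
\end{equation}
A \emph{$\delta$-plastic evolution} is a family of $\delta$-admissible triples such that $u(t)\in w(t)+H^1_0$, the map $\sigma:[0,T]\to X$ is bounded and measurable, $\lambda$ is non-decreasing in time, and
\begin{equation}\label{eq:EI}
\frac12(A_s^{-1}\sigma(t),\sigma(t))+\int_\O\lambda(t)\,dx\le\int_0^t(\sigma,e(\dot w))\,dr+\delta\quad\text{for all }t.
\end{equation}

\subsection{Choice of the prestress}
Fix a pattern. In this section the constants $C$ may depend on it, but not on $\e$. By \eqref{eq:scaling}, $R\to\infty$ and $\e R\to0$. Put
$$B=(\e A_0)^{-1}-A_s^{-1},$$
and take $\e$ so small that $R\ge1$ and $A_0\le(\e B)^{-1}\le2A_0$. Define
$$c=(\e B)^{-1}q:q,\qquad\rho=\frac{R^2}{1+\sqrt{1+cR^2}},\qquad s^*=\rho\,(\e B)^{-1}q.$$
Then $c\rho^2+2\rho=R^2$, $\rho\ge R/C$ and $|s^*|\le CR$. Moreover,
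\begin{equation}\label{eq:star}
Bs^*=\frac\rho\e\,q,\qquad\kappa-\frac12Bs^*:s^*=\frac\rho\e,\qquad s^*:q=\sqrt{1+cR^2}-1\ge R\sqrt{A_0q:q}-1.
\end{equation}
In general $s^*$ is neither divergence free nor associated with a compatible strain. We correct it on a very small set.

\begin{lem}\label{lem:pre}
There are a prestress $(e^0,s)$ of type {\rm(II)}, a measurable $\theta^0:\O\to[0,1]$ and a set $Z$ with $|Z|\le\e R^{-3}$, such that $s=s^*$ outside $Z$ and
\begin{equation}\label{eq:pre}
e^0=(A_s^{-1}+\theta^0B)s,\qquad
\theta^0=\begin{cases}0&\text{where }Bs:s<2\kappa,\\1&\text{where }Bs:s>2\kappa.\end{cases}
\end{equation}
If $N\ge2$, the same holds with type {\rm(I)}. One can require $\|u^0\|_\infty\le\e$ for type {\rm(II)}, and $|(s,\psi)|\le\e\|\nabla^2\psi\|_1$ for all smooth $\psi$ for type {\rm(I)}.
\end{lem}
\begin{proof}
Outside a set of arbitrarily small measure, $\O$ is covered by the cubes of a fine grid that it contains, and the pattern agrees with one which is constant on each of these cubes. In such a cube, with centre $x_0$, we use these constant values. Let $0\le\zeta\le1$ be a smooth cut-off function supported inside the cube and equal to $1$ on all but an arbitrarily small part of it.

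For type (I), diagonalize $s^*=\sum_ic_i\,a_i\otimes a_i$ and choose unit vectors $b_i\perp a_i$. Set $\varphi_i=\frac12c_i\zeta\,((x-x_0)\cdot b_i)^2$ and
$$s=\sum_i\big(\partial_{b_i}^2\varphi_i\,a_i\otimes a_i-2\,\partial_{a_i}\partial_{b_i}\varphi_i\,a_i\odot b_i+\partial_{a_i}^2\varphi_i\,b_i\otimes b_i\big).$$
This field is divergence free and equals $s^*$ a.e. on $\{\zeta=1\}$. Sum over the cubes, let $\theta^0=\one_{\{Bs:s>2\kappa\}}$, and define $e^0$ by \eqref{eq:pre}.

For type (II), set $u^0=\zeta\,(A_s^{-1}s^*)(x-x_0)$ in each cube, $e^0=e(u^0)$ and $s^\vartheta=(A_s^{-1}+\vartheta B)^{-1}e^0$. Let $\theta^0$ be the smallest $\vartheta\in[0,1]$ with $Bs^\vartheta:s^\vartheta\le2\kappa$, or $1$ if there is none, and let $s=s^{\theta^0}$. Then \eqref{eq:pre} holds by continuity in $\vartheta$. By \eqref{eq:star}, $s=s^*$ wherever $e^0=A_s^{-1}s^*$.

The last assertion holds once the grid is fine enough, because $u^0$ and the $\varphi_i$ are then uniformly small.
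\end{proof}

\subsection{Uniform estimates}

\begin{prop}\label{prop:core}
Fix a pattern and $\Lambda>0$. For small $\e$, take a prestress given by Lemma \ref{lem:pre}, a loading with $\int_0^T\|e(\dot w)\|_2\,dr\le\Lambda$, and any Francfort--Garroni evolution. Set
$$\lambda=\frac{\rho\,\theta}\e\,\one_{\O\setminus Z}.$$
Then $(u,\sigma,\lambda)$ is a $\delta$-plastic evolution with $\delta=C(R^{-1/2}+\e R)$, where $C$ depends only on $\O$, $A_0$, the pattern and $\Lambda$.
\end{prop}
\begin{proof}
\emph{Energy.} By \eqref{eq:reuss}, $A^{-1}=A_s^{-1}+\theta B-D$ with $0\le D\le\theta B$. Since $e(u)+e^0=A^{-1}(s+\sigma)$, \eqref{eq:pre} gives
\begin{equation}\label{eq:strain}
e(u)=A^{-1}\sigma+(\theta-\theta^0)Bs-Ds.
\end{equation}
The integrand of $\W$ equals $\frac12A^{-1}\sigma:\sigma-\frac12A^{-1}s:s+s:e^0$. With $\E^0=\int_\O(\frac12s:e^0+\kappa\theta^0)\,dx$, we get the identity
\begin{equation}\label{eq:id}
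\E(t)-\E^0=\int_\O\Big(\frac12A^{-1}\sigma:\sigma+(\theta-\theta^0)\big(\kappa-\tfrac12Bs:s\big)+\frac12Ds:s\Big)dx.
\end{equation}
All three terms are non-negative, the second by \eqref{eq:pre}. Outside $Z$, \eqref{eq:star} shows that $\theta^0=0$ and that the second term equals $\lambda$.

Test the Initial Minimality with $u=0$ and the damaged set $\{\theta^0>0\}\subset Z$. The corresponding stiffness is at most $(A_s^{-1}+\theta^0B)^{-1}$, so $\E(0)\le\E^0+\kappa|Z|\le\E^0+1/R$. The Energy Balance then gives
$$\E(t)-\E^0\le\int_0^t(\sigma,e(\dot w))\,dr+\frac1R.$$
Since $A^{-1}\ge A_s^{-1}$, this proves \eqref{eq:EI}. It follows that $\sup_t\|\sigma(t)\|_2\le C$, and then that each of the three terms in \eqref{eq:id} has integral at most $C$. In particular,
\begin{equation}\label{eq:vol}
\int_\O\frac\theta\e\,dx\le\frac CR\int_\O\lambda\,dx+\frac{|Z|}\e\le\frac CR.
\end{equation}

\emph{Additive decomposition.} By \eqref{eq:strain} and \eqref{eq:star},
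$$e(u)-A_s^{-1}\sigma-\lambda q=(A^{-1}-A_s^{-1})\sigma-Ds+\one_Z(\theta-\theta^0)Bs.$$
Both $A^{-1}-A_s^{-1}$ and $D$ lie between $0$ and $\theta B$, and $|B|\le C/\e$. Hence \eqref{eq:CS}, \eqref{eq:id} and \eqref{eq:vol} bound the first two terms by $CR^{-1/2}$ in $L^1$. For the third, distinguish the cases $Bs:s\le4\kappa$ and $Bs:s>4\kappa$ in \eqref{eq:CS} to get
$$|Bs|\le\frac{CR}\e+\frac CR\,\big|\kappa-\tfrac12Bs:s\big|.$$
Its $L^1$ norm is therefore at most $CR|Z|/\e+C/R\le C/R$.

\emph{Stress constraint.} We have $|\e A_0A^{-1}|\le C(\e+\theta)$. Apply Lemma \ref{lem:thr} to the finitely many values of $q$ and use \eqref{eq:star}. Outside $Z$, this gives
$$q:\sigma-1\le C(\e+\theta)(R+|\sigma|).$$
By \eqref{eq:vol} and $\theta\le1$, the integral of the right-hand side is at most $C(\e R+\sqrt{\e/R})$. The set $Z$ contributes at most $C|Z|^{1/2}$. This proves \eqref{eq:adm}. Finally, $\lambda$ is non-decreasing because $\theta$ is.
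\end{proof}

For type (I), $\theta^0$ is a characteristic function, so $\E(0)=\E^0$ and $\sigma(0)=0$. Thus $s$ is exactly the stress which the misfit creates at the initial time.

\section{The limit evolution}\label{sec:limit}

Let $Y$ be either $L^2(\O;\Ms)$ or $H^1(\O;\Ms)$, and view $L^2$ as a subspace of $Y^*$. Consider patterns $(A^h,q^h)$, $h\in\mathbb N$, and positive numbers $\delta_h\to0$. Write
$$\langle\sigma,\tau\rangle_h=((A^h)^{-1}\sigma,\tau),\qquad\langle\sigma,\tau\rangle=(A_1^{-1}\sigma,\tau),$$
and let $\|\cdot\|_{(h)}$ and $\|\cdot\|$ be the associated norms. We say that the patterns \emph{approximate} $(A_1,K)$ if the following conditions hold along every sequence of indices tending to infinity.
\begin{itemize}
\item[(C1)] $\|\sigma\|_{Y^*}\le C\|\sigma\|_{(h)}$ on $X$, with $C$ independent of $h$. If $\sigma_h\in X$, $\sup_h\|\sigma_h\|_{(h)}<\infty$ and $\sigma_h\rightharpoonup\bar\sigma$ in $Y^*$, then $\bar\sigma\in X$ and $\|\bar\sigma\|\le\liminf\|\sigma_h\|_{(h)}$.
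\item[(C2)] If moreover $\|(q^h:\sigma_h-1)^+\|_1\le\delta_h$, then $\bar\sigma\in\KK$.
\item[(C3)] For every $\tau$ in a dense subset of $\KK$, there are $\tau_h\in X\cap L^\infty$ with $q^h:\tau_h\le1$ for large $h$, $\tau_h\to\tau$ in $Y^*$, $\limsup\|\tau_h\|_{(h)}\le\|\tau\|$ and $\delta_h\|\tau_h\|_\infty\to0$.
\item[(C4)] There are measurable fields $\tilde q^h:\O\to K^\circ$ with the following property. Let $w\in H^1$ with $e(w)\in Y$, and let $(u_h,\sigma_h,\lambda_h)$ be $\delta_h$-admissible, with $u_h\in w+H^1_0$ and $\|\sigma_h\|_{(h)}+\|\lambda_h\|_1$ bounded. Then $(u_h)$ is relatively compact in $L^1$, and
$$(e(u_h)-A_1^{-1}\sigma_h-\lambda_h\tilde q^h,\psi)\to0\quad\text{for all }\psi\in C^\infty(\R^N;\Ms).$$
\end{itemize}
For $\sigma_h$ as in (C1) and $\tau_h$ as in (C3), applying (C1) to $\tau_h+c\sigma_h$ and letting $c\to0^\pm$ gives
\begin{equation}\label{eq:cross}
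\langle\sigma_h,\tau_h\rangle_h\to\langle\bar\sigma,\tau\rangle.
\end{equation}

Throughout this section we assume (C1)--(C4). We fix a loading with $e(w)\in AC([0,T];Y)$, its plastic stress $\sigma$, and $\delta_h$-plastic evolutions $(u_h,\sigma_h,\lambda_h)$. By \eqref{eq:EI} and (C1),
\begin{equation}\label{eq:bound}
\sup_{h,t}\big(\|\sigma_h(t)\|_{(h)}+\|\lambda_h(t)\|_1\big)\le C.
\end{equation}

\subsection{Convergence of the stress}

\begin{prop}\label{prop:stress}
We have $\sup_t\|\sigma_h(t)-\sigma(t)\|_{Y^*}\to0$.
\end{prop}
\begin{proof}
Let $\tau$ be a continuous piecewise affine path with $\tau(0)=0$, whose other nodal values lie in the dense set of (C3). Such paths approximate $\sigma$ in $W^{1,1}(0,T;L^2)$. Let $\tau_h$ be the path obtained by applying (C3) to each nodal value, with $\tau_h(0)=0$. By convexity, $g_h:=1-q^h:\tau_h\ge0$ at all times, for large $h$.

If $\phi\in X\cap L^\infty$, then $(\phi,e(w(t)))=(\phi,e(u_h(t)))$, so \eqref{eq:adm} gives
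$$(\phi,e(w(t)))=\langle\phi,\sigma_h(t)\rangle_h+\int_\O\lambda_h(t)\,q^h:\phi\,dx+O(\delta_h\|\phi\|_\infty).$$
Use this at time $t$ with $\phi=\tau_h(t)$, and subtract its integral over $r\in(0,t)$ with $\phi=\dot\tau_h(r)$. We find, uniformly in $t$,
\begin{equation}\label{eq:work}
\int_0^t(\tau_h,e(\dot w))\,dr=\langle\tau_h(t),\sigma_h(t)\rangle_h-\int_0^t\langle\dot\tau_h,\sigma_h\rangle_h\,dr+\int_\O\lambda_h(t)\,dx-J_h(t)+o(1),
\end{equation}
where
$$J_h(t)=\int_\O\lambda_h(t)g_h(t)\,dx-\int_0^t\!\!\int_\O\lambda_h\dot g_h\,dx\,dr.$$
By summation by parts, $J_h(t)$ is the limit, along finer and finer subdivisions of $[0,t]$, of
$$\int_\O\Big(\lambda_h(0)g_h(0)+\sum_i\big(\lambda_h(t_i)-\lambda_h(t_{i-1})\big)g_h(t_i)\Big)dx.$$
The monotonicity of $\lambda_h$ therefore gives $J_h(t)\ge0$. Combining \eqref{eq:work} with \eqref{eq:EI} and $\frac12\|\tau_h(t)\|_{(h)}^2=\int_0^t\langle\dot\tau_h,\tau_h\rangle_h\,dr$, we obtain
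$$\frac12\|\sigma_h(t)-\tau_h(t)\|_{(h)}^2\le\int_0^tF_h\,dr+o(1),\qquad F_h=(\sigma_h-\tau_h,e(\dot w))-\langle\sigma_h-\tau_h,\dot\tau_h\rangle_h.$$

By \eqref{eq:bound}, the $F_h$ are dominated by an integrable function. For a.e. fixed time, choose a subsequence which realizes $\limsup F_h$ and along which $\sigma_h\rightharpoonup\bar\sigma$ in $Y^*$. Then $\bar\sigma\in\KK$ by (C2), and $\|\bar\sigma\|\le C$. By \eqref{eq:cross}, and by \eqref{eq:sweep} tested with $\bar\sigma$,
\begin{align*}
\limsup_hF_h&=\langle\bar\sigma-\tau,A_1e(\dot w)-\dot\tau\rangle\\
&\le\|\sigma-\tau\|\,\|A_1e(\dot w)-\dot\sigma\|+(C+\|\tau\|)\,\|\dot\sigma-\dot\tau\|.
\end{align*}
Fatou's lemma, applied to $F_h^+$, shows that $\limsup_h\sup_t\|\sigma_h(t)-\tau_h(t)\|_{(h)}$ tends to $0$ as $\tau\to\sigma$ in $W^{1,1}(0,T;L^2)$. Since $\tau_h\to\tau$ in $Y^*$ uniformly in time, (C1) concludes the proof.
\end{proof}

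\subsection{Displacement and Energy Balance}

\begin{prop}\label{prop:disp}
Under the assumption of Theorem \ref{thm:main}.{\rm ii}, there is a subsequence along which $u_h(t)\to u(t)$ in $L^1$ for all $t$, and \eqref{eq:kin}--\eqref{eq:EB} hold for some $p$.
\end{prop}
\begin{proof}
Let $p_h=\lambda_h\tilde q^h$. Since $K^\circ$ is bounded and $\lambda_h$ is non-decreasing, \eqref{eq:bound} bounds the variation of $p_h$ in $\mathcal M(\overline\O;\Ms)$. By Helly's theorem \cite[Lemma 7.2]{DMDSM}, along a subsequence $p_h(t)\rightharpoonup p(t)$ weakly-* for all $t$.

Extend $u_h(t)-w(t)$ by zero outside $\O$. By (C4) and Proposition \ref{prop:stress}, this sequence is relatively compact in $L^1$, and every limit $v(t)$ satisfies
\begin{equation}\label{eq:Ev}
Ev(t)=\big(A_1^{-1}\sigma(t)-e(w(t))\big)\one_\O+p(t)\quad\text{in }\R^N.
\end{equation}
As $v(t)$ vanishes outside $\O$, this determines it. Hence $u_h(t)\to u(t):=w(t)+v(t)$, and \eqref{eq:Ev} is equivalent to \eqref{eq:kin}.

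For $t<t'$ we have $H(p_h(t')-p_h(t))\le\int_\O(\lambda_h(t')-\lambda_h(t))\,dx$. By lower semicontinuity, ${\rm Diss}_K(p;0,t)\le\liminf\int_\O\lambda_h(t)\,dx$. With (C1) and Proposition \ref{prop:stress}, \eqref{eq:EI} then yields the inequality $\le$ in \eqref{eq:EB}.

For the converse, we claim that every $\tau\in\KK$ is an $L^2$ limit of fields $\tau_k$ which are smooth near $\overline\O$, take values in $K$, and satisfy $\dive\tau_k\to0$ in $L^N(\O)$. If $\O$ is star-shaped with respect to a ball, dilate and mollify. If the deviatoric part of $\tau$ is bounded, then $\nabla{\rm tr}\,\tau\in W^{-1,r}(\O)$, so $\tau\in L^r$ for all $r<\infty$ by Ne\v cas' theorem. Take a partition of unity $(\zeta_i)$ near $\overline\O$ adapted to the Lipschitz charts, and set $\tau_k=\sum_i\zeta_i\tau_{k,i}$, where $\tau_{k,i}$ is a mollified outward translate of $\tau$. Then $\dive\tau_k=\sum_i(\tau_{k,i}-\tau)\nabla\zeta_i\to0$ in $L^r$. This proves the claim.

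Denote by $\Delta$ the increment between two times $t<t'$. Testing \eqref{eq:Ev} with $\tau_k$, and using $\Delta v\in L^{N/(N-1)}$, we get
$$H(\Delta p)\ge\lim_k\int_{\overline\O}\tau_k:d\Delta p=\big(\tau,e(\Delta w)-A_1^{-1}\Delta\sigma\big).$$
Choose $\tau=\frac12(\sigma(t)+\sigma(t'))$ and sum over a subdivision whose step tends to $0$. Since $\sigma$ is continuous in $L^2$, this gives the inequality $\ge$ in \eqref{eq:EB}.
\end{proof}

\section{Construction of the microstructures}\label{sec:micro}

Write $K=\{\tau:\ y_j:\tau\le1\text{ for all }j\ge1\}$ with $y_j\in K^\circ\setminus\{0\}$. If $K$ is of Mohr type, we can take $y_j\in\R^N\odot n_j$ with $|n_j|=1$. Let $(\tau^i)$ be a dense sequence in $\KK$.

Given a cubic grid, let $M$ be the operator which averages a field over each cell intersected with $\O$. It is an orthogonal projection of finite rank in $L^2$ and a positive contraction of $L^1$. It tends strongly to the identity as the mesh tends to $0$.

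Both constructions use nested layers. Given $f$, normals $n_1,\dots,n_m$ and periods $\ell_1,\dots,\ell_m$, with associated functions $\chi_{\ell_k}$, set
$$U_0=\O,\qquad L_k=U_{k-1}\cap\{\chi_{\ell_k}=1\},\qquad U_k=U_{k-1}\setminus L_k,$$
$$d_k=\one_{L_k}-f\one_{U_{k-1}}=(\chi_{\ell_k}-f)\one_{U_{k-1}}.$$
The set $U_{k-1}$ does not depend on $\ell_k$, and $M$ has finite rank. Hence, for any $\gamma>0$, the first part of Lemma \ref{lem:layers} shows that
\begin{equation}\label{eq:nest}
\|Md_k\|_\infty\le\gamma,\qquad\|M(d_k\sigma)\,n_k\|_2\le\gamma\|\sigma\|_2\quad\text{for all }\sigma\in X,
\end{equation}
provided $\ell_1,\ell_2,\dots,\ell_m$ are successively chosen small enough.

\subsection{Criteria of Mohr type}

\begin{prop}\label{prop:mohr}
If $K$ is of Mohr type, there are patterns with $A^h\equiv A_1$ which approximate $(A_1,K)$ for $Y=L^2$.
\end{prop}
\begin{proof}
For $h\ge2$, take $m=h$, the normals $n_k$ of $y_k$, $f=h^{-2}$, $\gamma=h^{-3}$ and a grid of mesh $1/h$. By Lemma \ref{lem:dense}, for $i\le h$ there are $\tilde\tau^i\in X\cap L^\infty$ with $\|\tilde\tau^i-\tau^i\|_2\le1/h$, such that $y_k:\tilde\tau^i\le1+1/h$ for all $i,k\le h$ outside a set $F$ with $|F|\le h^{-6}$. Let $q^h=y_k$ on $L_k\setminus F$ and $q^h=0$ elsewhere. Choose $\delta_h\le h^{-3}$ with $\delta_h\|\tilde\tau^i\|_\infty\le1/h$ for $i\le h$.

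Condition (C1) is immediate, (C3) holds with $\tilde\tau^i/(1+1/h)$, and (C4) holds with $\tilde q^h=q^h$ because $u_h$ is bounded in $BD(\O)$. For (C2), let $\sigma\in X$, $k\le h$ and $g=y_k:\sigma-1$. Then
$$Mg=M(\one_{\O\setminus U_{k-1}}g)+f^{-1}M(\one_{L_k}g)-f^{-1}M(d_kg).$$
By \eqref{eq:nest}, $|\O\setminus U_{k-1}|\le2|\O|/h$, and
$$\|(y_k:M\sigma-1)^+\|_1\le h^2\|(q^h:\sigma-1)^+\|_1+Ch^{-1/2}(1+\|\sigma\|_2).$$
For $\sigma_h$ as in (C2), the right-hand side tends to $0$ and $M\sigma_h\rightharpoonup\bar\sigma$ in $L^2$. Hence $y_k:\bar\sigma\le1$ a.e., for every $k$.
\end{proof}

\subsection{General criteria}
A layer can only sense the traction on its own plane. To make it sense other components of the macroscopic stress, we place it inside coarser layers which transform the stress by a prescribed linear map.

\begin{lem}\label{lem:gear}
For every $h$, there are $m\le Nh$, unit vectors $n_k$, possibly oblique projections $Q_k$ of $\Ms$ onto $\R^N\odot n_k$, and matrices $z_k\in\R^N\odot n_k$, $1\le k\le m$, with the following property. Set
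$$P_0=I,\qquad P_k=(2I-Q_k^T)P_{k-1}.$$
Then each $P_{k-1}^Tz_k$ belongs to $\{0,y_1,\dots,y_h\}$, and each of $y_1,\dots,y_h$ is of this form.
\end{lem}
\begin{proof}
For a projection $Q$ one has $(2I-Q)^{-1}=\frac12(I+Q)$. Hence the $P_k$ are invertible and $P_{k+1}^{-T}=\frac12(I+Q_{k+1})P_k^{-T}$.

Suppose that $k$ steps have been made and that $y_j$ is the next matrix to be produced. Let $\xi=P_k^{-T}y_j$, let $i$ be the index of its first non-zero row, and let $n_{k+1}$ be the $i$-th basis vector. Write $\xi=\xi'+\xi''$, where $\xi'\in\R^N\odot n_{k+1}$ consists of the $i$-th row and column of $\xi$. If $\xi''=0$, take $z_{k+1}=\xi$ and any $Q_{k+1}$, which produces $y_j$. Otherwise $\xi\notin\R^N\odot n_{k+1}$, so there is a projection with $Q_{k+1}\xi=-\xi'$. Take it, and take $z_{k+1}=0$. Then $P_{k+1}^{-T}y_j=\xi''/2$, whose first $i$ rows vanish. Thus $y_j$ is produced in at most $N$ steps.
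\end{proof}

\begin{prop}\label{prop:general}
For every $K$, there are patterns which approximate $(A_1,K)$ for $Y=H^1$.
\end{prop}
\begin{proof}
Fix $h$ and the data of Lemma \ref{lem:gear}. The map $Q_k^T$ is a projection with kernel $\{\tau:\ \tau n_k=0\}$. The constants $C_h$ below depend on these data and on $\tau^1,\dots,\tau^h$. They do not depend on the grid, the periods, or the parameter $\eta\in(0,1/h)$. We can therefore take $\eta$ so small that $C_h\sqrt\eta\le1/h$ for all of them.

\emph{Step 1: the pattern.} By Rellich's theorem, there is a grid with cells of diameter at most $\eta^2$ such that $\|\psi-M\psi\|_2\le\eta\|\psi\|_Y$ on $Y$. Take nested layers with $f=1/2$ and $\gamma=\eta$, and define $A^h$ by
$$(A^h)^{-1}\tau:\tau=\begin{cases}\eta^{-1}|\tau-Q_k^T\tau|^2+\eta|\tau|^2&\text{on }L_k,\\[2pt]2^mA_1^{-1}P_m^{-1}\tau:P_m^{-1}\tau&\text{on }U_m.\end{cases}$$
Each of the norms $\|\cdot\|_2$ and $\|\cdot\|_{(h)}$ is at most $C_h\eta^{-1/2}$ times the other. Since $2^k\one_{U_k}=1-\sum_{j\le k}2^jd_j$, the functions $2^kM\one_{U_k}$ and $2^kM\one_{L_k}$ differ from $1$ by at most $C_h\eta$.

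For $\varphi\in L^2(\O;\Ms)$, let $\hat\varphi=Q_k^TP_{k-1}\varphi$ on $L_k$ and $\hat\varphi=P_m\varphi$ on $U_m$. Then
$$\hat\varphi-\varphi=\sum_{k=1}^m2d_k\,(Q_k^T-I)P_{k-1}\varphi.$$
As $\ell_k\to0$, the $k$-th term tends to $0$ weakly in $L^2$, hence strongly in $Y^*$. By the second part of Lemma \ref{lem:layers}, its distance to $X$ also tends to $0$.

Let $\mathcal F$ consist of $\tau^1,\dots,\tau^h$ and of the fields $\varphi=M\varphi$ with $\|\varphi\|_\infty\le1$. Apply the last observation and Lemma \ref{lem:dense} to the $\tau^i$ and to a basis of the range of $M$, and use Chebyshev's inequality. If the periods are successively chosen small enough, we find a set $F$ with $|F|\le\eta^2$ and uniformly bounded fields $\varphi'\in\varphi+X$, for $\varphi\in\mathcal F$, such that
\begin{equation}\label{eq:lift}
\|\varphi'-\hat\varphi\|_2\le\eta,\qquad\|\varphi'-\varphi\|_{Y^*}\le\eta,\qquad|\varphi'-\hat\varphi|\le\eta\ \text{ outside }F.
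\end{equation}
In the same way we can require that $2^m\int_{U_m}A_1^{-1}\tau^i:\tau^i\,dx\le\|\tau^i\|^2+\eta$ for $i\le h$.

Set $q^h=z_k$ and $\tilde q^h=P_{k-1}^Tz_k$ on $L_k\setminus F$, and $q^h=\tilde q^h=0$ elsewhere. Then $\tilde q^h\in K^\circ$, and $Q_kz_k=z_k$ gives
\begin{equation}\label{eq:qq}
q^h:\hat\varphi=\tilde q^h:\varphi.
\end{equation}
Finally, choose $\delta_h$ such that $\delta_h(1+\|\varphi'\|_\infty)\le\eta$ for all $\varphi\in\mathcal F$.

\emph{Step 2: condition {\rm(C3)}.} Let $\tau=\tau^i$ with $i\le h$. By \eqref{eq:lift} and \eqref{eq:qq}, $q^h:\tau'\le1+1/h$. On $L_k$ we have $Q_k^T\hat\tau=\hat\tau$, so $\|\hat\tau\|_{(h)}^2\le\|\tau\|^2+C_h\eta$. Moreover, $\|\tau'-\hat\tau\|_{(h)}\le C_h\sqrt\eta$. Thus $\tau_h=\tau'/(1+1/h)$ has the required properties.

\emph{Step 3: conditions {\rm(C1)} and {\rm(C2)}.} Let $\sigma\in X$, and write $\approx$ for equality up to an error at most $C_h\sqrt\eta\,\|\sigma\|_{(h)}$ in $L^2$. Set
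$$\alpha_k=2^kM(\one_{U_k}\sigma),\qquad\beta_k=2^kM(\one_{L_k}\sigma),$$
so that $\alpha_0=M\sigma$ and $\alpha_k=2\alpha_{k-1}-\beta_k$. The definition of $A^h$ gives $\beta_k\approx Q_k^T\beta_k$. By \eqref{eq:nest}, $(\beta_k-\alpha_{k-1})n_k\approx0$, so $Q_k^T\beta_k\approx Q_k^T\alpha_{k-1}$. By induction,
\begin{equation}\label{eq:ab}
\alpha_k\approx P_kM\sigma,\qquad\beta_k\approx Q_k^TP_{k-1}M\sigma.
\end{equation}
The Cauchy--Schwarz inequality in each cell yields $\|P_m^{-1}\alpha_m\|^2\le(1+C_h\eta)\|\sigma\|_{(h)}^2$. Consequently,
\begin{equation}\label{eq:lsc}
\|M\sigma\|\le\Big(1+\frac1h\Big)\|\sigma\|_{(h)},\qquad\|\sigma-M\sigma\|_{Y^*}\le\eta\|\sigma\|_2\le\frac1h\|\sigma\|_{(h)}.
\end{equation}
This proves (C1), and shows that $M\sigma_h\rightharpoonup\bar\sigma$ in $L^2$ for the sequences considered there.

For $j\le h$, pick $k$ with $P_{k-1}^Tz_k=y_j$. Then $y_j:M\sigma\approx z_k:\beta_k$ by \eqref{eq:ab}. Moreover, $z_k:\beta_k-1$ differs from $2^kM(\one_{L_k}(z_k:\sigma-1))$ by at most $C_h\eta$. Since $\int_F|\sigma|\,dx\le\eta\|\sigma\|_2$, we get
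$$\|(y_j:M\sigma-1)^+\|_1\le C_h\|(q^h:\sigma-1)^+\|_1+C_h\sqrt\eta\,(1+\|\sigma\|_{(h)}).$$
As $\delta_h\le\eta$, (C2) follows.

\emph{Step 4: condition {\rm(C4)}.} Let $(u,\sigma,\lambda)$ be $\delta_h$-admissible, with $v=u-w\in H^1_0$. Set
$$\Lambda=1+\|\sigma\|_{(h)}+\|\lambda\|_1+\|e(w)\|_Y,\qquad g=e(u)-A_1^{-1}\sigma-\lambda\tilde q^h.$$
By \eqref{eq:adm}, we have the crude bound $\|g\|_1+\|e(v)\|_1\le C_h\eta^{-1/2}\Lambda$.

Let $\varphi=M\varphi$ with $\|\varphi\|_\infty\le1$. Then $(\varphi'-\varphi,e(v))=0$. Using \eqref{eq:lift}, \eqref{eq:adm} and \eqref{eq:qq}, we find
$$\Big|(e(u),\varphi)-\langle\sigma,\hat\varphi\rangle_h-\int_\O\lambda\,\tilde q^h:\varphi\,dx\Big|\le C_h\sqrt\eta\,\Lambda.$$
By the definition of $A^h$,
$$\langle\sigma,\hat\varphi\rangle_h=\langle P_m^{-1}\alpha_m,\varphi\rangle+\eta\int_{\O\setminus U_m}\sigma:\hat\varphi\,dx,$$
and by \eqref{eq:ab} this differs from $\langle\sigma,\varphi\rangle$ by at most $C_h\sqrt\eta\,\Lambda$. Hence $\|Mg\|_1\le\Lambda/h$. For a smooth $\psi$,
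$$|(g,\psi)|\le\|Mg\|_1\|\psi\|_\infty+\|g\|_1\|\psi-M\psi\|_\infty\le C(\psi)\Lambda/h,$$
which is the second assertion of (C4).

For the compactness, note that $\|Me(v)\|_1\le C\Lambda$ by \eqref{eq:lsc} and the bound on $Mg$. Extend $v$ by zero and let $v_\eta$ be its convolution with a radial mollifier of radius $\eta$. Such a convolution preserves rigid motions, so the Poincar\'e--Korn inequality on balls of radius $2\eta$ gives
$$\|v-v_\eta\|_{L^1(\R^N)}\le C\eta\|e(v)\|_1\le\Lambda/h.$$
Since $e(v)-Me(v)$ has zero mean on sets of diameter at most $\eta^2$, we also have
$$\|e(v_\eta)\|_{L^1(\R^N)}\le\|Me(v)\|_1+C\eta\|e(v)\|_1\le C\Lambda.$$
The compact embedding of $BD$ into $L^1$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:mohr}]
Take the patterns of Proposition \ref{prop:general}, or of Proposition \ref{prop:mohr} if $K$ is of Mohr type. By \eqref{eq:scaling}, there are $\e_h\searrow0$ such that, for all $\e\le\e_h$, Proposition \ref{prop:core} applies to $(A^h,q^h)$ with $\Lambda=h$ and gives $\delta\le\delta_h$. For $\e_{h+1}<\e\le\e_h$, let $A_1^\e=A^h$, and let $(e^0_\e,s_\e)$ be given by Lemma \ref{lem:pre} for this pattern. This choice does not involve the loading.

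Given $w$, we have $\int_0^T\|e(\dot w)\|_2\,dr\le h$ for all small $\e$. Every Francfort--Garroni evolution then defines a $\delta_h$-plastic evolution. Propositions \ref{prop:stress} and \ref{prop:disp} give assertions i and ii, with $Y^*=L^2$ in the Mohr case. In that case \eqref{eq:adm} and \eqref{eq:bound} also bound $u_\e(t)$ in $BD(\O)$. The convergence of $s_\e$, or of $u^0_\e$, is part of Lemma \ref{lem:pre}.
\end{proof}

\section{Concluding remarks}\label{sec:ccl}

The toughness $\kappa/\e$ of \cite{BIR,Bo} can be restored by a change of units. Take $\kappa_\e=\kappa/\e^2$ and multiply $u$, $w$, $e^0_\e$ and $s_\e$ by $\sqrt\e$. Theorem \ref{thm:mohr} then concerns the phases $\e A_0$ and $A_1$ with toughness $\kappa/\e$, a prestress which is bounded outside $Z$, and loadings of amplitude $\sqrt\e$. In these units, plasticity is the response of a nearly critical body to small loads, whereas the damage law of \cite{Bo} is the response to loads comparable to the threshold.

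The convergence proof uses the One-sided Minimality only against actual damaged sets, and only one inequality of the Energy Balance. Of the $G$-closure it uses only \eqref{eq:reuss}. This is why neither the dimension nor the anisotropy of the phases plays any role. For the same reason, the results persist if the minimality condition is strengthened as in \cite{GL}.

The prestress is designed from $K$ and is very large on the small set $Z$. We make no claim about generic prestresses. For criteria which are not of Mohr type, the composites of Proposition \ref{prop:general} have unbounded contrast. We do not know whether the three-dimensional von Mises model can be reached with $A_1^\e\equiv A_1$.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:FG}]
We follow \cite{FG}. Let $m(w,A)$ be the minimum of $\W(\cdot,A)$ on $w+H^1_0$. Two facts are needed.

First, if $w^j\to w$ in $H^1$ and $A^j$ $H$-converges to $A$, then the minimizers $u^j$ and their stresses $S^j$ converge weakly to those of $(w,A)$, and $m(w^j,A^j)\to m(w,A)$. Indeed, suppose that $e^0$ is constant on each cell of a grid. In each cell, $u^j+e^0x$ solves the equilibrium equation with the fixed force $-\dive s$, and $H$-convergence identifies the weak limit of $S^j$. The general case follows by density, since $u^j$ and $S^j$ depend on $e^0\in L^2$ in a uniformly Lipschitz way. The energies converge because $(S^j-s,e(u^j-w^j))=0$.

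Second, if $(\theta,A)\in\G(A')$ and $(\vartheta,A'')\in\G(A)$, then
\begin{equation}\label{eq:comp}
(\theta+\vartheta(1-\theta),A'')\in\G(A').
\end{equation}
This follows from locality when $\vartheta$ is a characteristic function, and by closure in general.

Given a subdivision $(t_i)_{i\ge0}$ of $[0,T]$, start from $(\theta^{(-1)},A^{(-1)})=(0,A_s)$. Let $(\vartheta,A^{(i)})$ minimize
$$m(w(t_i),A)+\kappa\int_\O\vartheta(1-\theta^{(i-1)})\,dx$$
on the compact set $\G(A^{(i-1)})$, and set $\theta^{(i)}=\theta^{(i-1)}+\vartheta(1-\theta^{(i-1)})$. These states are monotone. By \eqref{eq:comp}, they belong to $\G(A_s)$ and satisfy \eqref{eq:min}. Comparing with $\vartheta=0$, we get
\begin{equation}\label{eq:disc}
\E^{(i)}\le\E^{(i-1)}+\big(\sigma^{(i-1)},e(w(t_i)-w(t_{i-1}))\big)+C\|w(t_i)-w(t_{i-1})\|_{H^1}^2.
\end{equation}

Let the time step tend to $0$, keeping the same initial state. We use Helly's theorem and its version for $H$-convergence from \cite{FG}: a sequence of monotone families of tensor fields with common ellipticity bounds has a subsequence which $H$-converges at every time. Along a subsequence, the piecewise constant interpolants thus converge for all $t$ to a monotone family $(\theta(t),A(t))\in\G(A_s)$. Let $u(t)$ attain $m(w(t),A(t))$.

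By locality and the first fact, \eqref{eq:min} passes to the limit when $\vartheta$ is a characteristic function. It extends to $\G(A(t))$ by closure. Summing \eqref{eq:disc} and using dominated convergence gives $\E(t)\le\E(0)+\int_0^t(\sigma,e(\dot w))\,dr$.

Finally, let $t<t'$. By \eqref{eq:comp}, the discrete state at time $t'$ is a competitor in the discrete version of \eqref{eq:min} at time $t$. In the limit,
\begin{align*}
\E(t)&\le m(w(t),A(t'))+\kappa\int_\O\theta(t')\,dx\\
&\le\E(t')-\big(\sigma(t'),e(w(t')-w(t))\big)+C\|w(t')-w(t)\|_{H^1}^2.
\end{align*}
Sum over finer and finer subdivisions. Since $\sigma$ is bounded and continuous outside a countable set, this gives the opposite energy inequality.
\end{proof}

\end{document}
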